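\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\catspb}{CatSpec_{\approx}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{Degrees of bi-embeddable categoricity via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bazhenov, Fokina, Rossegger, and San Mauro: if $\mathbf d$ is d.c.e.\ in and above $\mathbf 0^{(\alpha)}$ for a computable successor ordinal $\alpha$, or $\mathbf d=\mathbf 0^{(\alpha)}$ for a computable limit ordinal $\alpha$, then $\mathbf d$ is the degree of bi-embeddable categoricity of a bi-embeddably trivial structure. In place of the Ash--Knight theorem on pairs of structures, we use the fact that the limit of a binary sequence is determined by the parity of its number of changes. The same method realizes the PA degrees over $\mathbf 0^{(\alpha)}$ as a bi-embeddable categoricity spectrum for every computable $\alpha$, limit ordinals included.
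\end{abstract}

\maketitle

\section{Introduction}

Two computable structures may embed into each other although no algorithm finds the embeddings. It is then natural to ask which oracles do. Structures $\A$ and $\B$ are called \emph{bi-embeddable}, written $\A\approx\B$, when each embeds into the other, and the question is made precise by the following notions of Bazhenov, Fokina, Rossegger, and San Mauro~\cite{BFRS19,BFRS21}.

\begin{definition}
Let $\mathcal S$ be a computable structure. Its \emph{bi-embeddable (b.e.) categoricity spectrum} $\catspb(\mathcal S)$ consists of the Turing degrees that compute embeddings $\A\hookrightarrow\mathcal S$ and $\mathcal S\hookrightarrow\A$ for each computable $\A\approx\mathcal S$. The least element of this set, when there is one, is the \emph{degree of b.e.\ categoricity} of $\mathcal S$. We call $\mathcal S$ \emph{b.e.\ trivial} if every structure bi-embeddable with $\mathcal S$ is isomorphic to $\mathcal S$.
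\end{definition}

The corresponding notion for isomorphisms, the degree of categoricity, is due to Fokina, Kalimullin, and Miller~\cite{FKM10}. Extending their work, Csima, Franklin, and Shore~\cite{CFS13} realized as degrees of categoricity all $\mathbf 0^{(\alpha)}$ and, for successor $\alpha$, all degrees d.c.e.\ in and above $\mathbf 0^{(\alpha)}$. Further degrees were obtained in~\cite{CDHM20} and, by an infinite injury construction based on work of Turetsky~\cite{Tur20}, in~\cite{CR24}.

The main result of~\cite{BFRS21} is that the degrees of~\cite{CFS13} are also degrees of b.e.\ categoricity of b.e.\ trivial structures. The difficulty is to find structures that code $\mathbf 0^{(\alpha)}$ and are b.e.\ trivial. The trees of Hirschfeldt and White~\cite{HW02} used in~\cite{CFS13}, like those of Greenberg, Montalb\'an, and Slaman~\cite{GMS13}, can be handled directly, but they repeat subtrees infinitely often and are in general not b.e.\ trivial. The proof in~\cite{BFRS21} uses well-orderings instead. It relies on the Ash--Knight theorem on pairs of structures~\cite{AK90}, and thereby on a transfinite priority argument. It also needs the back-and-forth relations and Scott families of ordinals~\cite{AK00}, and it uses different orderings for even and odd $\alpha$.

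In this article we prove the result without these tools. Consider the family of finite subsets of $\omega$ of even size and the family of those of odd size. If we take the symmetric difference of every even set with a finite set $T$, we obtain the first family or the second according to the parity of $|T|$. Letting $T$ be the set of stages at which an approximation changes, we code the limit of the approximation, and so invert one jump. Since no set is repeated, self-embeddings are onto, which gives b.e.\ triviality. This one step can be iterated through the computable ordinals. The only background needed for the main theorems is the recursion theorem and basic facts about the sets $\emptyset^{(\alpha)}$.

Several ingredients come from earlier work. Inverting jumps by replacing atomic facts with members of a pair of structures is the method of~\cite{GHK05}, which generalizes Marker's extensions~\cite{Mar89}; see~\cite{CFG09} for limit levels. Finite sets, symmetric differences, and parity were used by Turetsky~\cite{Tur20} to code paths through a tree into automorphisms, and a finite version of the device appears in~\cite{CFI92}. Our contribution is to combine parity with the limit lemma so that each step inverts exactly one jump while controlling all embeddings. The final coding of a d.c.e.\ set is a stripped-down version of the codings in~\cite{FKM10,BFRS21}.

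\section{Constructions of bi-embeddable categoricity spectra}

Our goal is to prove the following two results, which are Theorems~2.1 and~2.2 of~\cite{BFRS21}.

\begin{theorem}\label{thm:succ}
Suppose that $\alpha$ is a computable successor ordinal and that the degree $\mathbf d\geq\mathbf 0^{(\alpha)}$ is d.c.e.\ in $\mathbf 0^{(\alpha)}$. Then $\mathbf d$ is the degree of b.e.\ categoricity of a computable b.e.\ trivial structure.
\end{theorem}

\begin{theorem}\label{thm:limit}
For every computable limit ordinal $\alpha$, the degree $\mathbf 0^{(\alpha)}$ is the degree of b.e.\ categoricity of a computable b.e.\ trivial structure.
\end{theorem}

We first fix some conventions. Our structures are nonempty, and their language consists of binary relation symbols $R_s$, $s\in\omega$. A unary predicate is regarded as a binary relation that ignores its second argument, so any computable list of unary and binary relations fits this language. Embeddings are injective and preserve the relations and their negations. Truth values are identified with $0$ and $1$. We write $\Phi_e$ for the $e$th Turing functional and use a pairing function with $\langle m,n\rangle\geq m,n$.

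The next definition lists what we need from a pair of structures.

\begin{definition}
Let $Y\subseteq\omega$. Structures $\M_0,\M_1$ form a \emph{$Y$-pair} if the following hold.
\begin{enumerate}
\item[(P1)] $\M_0\not\cong\M_1$, and for all $i,j\in\{0,1\}$ every embedding $\M_i\hookrightarrow\M_j$ is onto.
\item[(P2)] Given $e$ with $\Phi_e^Y(0){\downarrow}=i\in\{0,1\}$, one can compute, with no oracle, an index of a computable copy of $\M_i$.
\item[(P3)] With oracle $Y$, one can determine $i$ from an index of a computable copy of $\M_i$, and one can compute an isomorphism between two computable copies of $\M_i$, uniformly in their indices.
\end{enumerate}
A \emph{code} of the pair is a tuple of indices for the algorithms in (P2) and (P3).
\end{definition}

For the next two lemmas, fix a set $Y$, sets $Y_s$ that are uniformly $Y$-computable, and $Y_s$-pairs $(\M^s_0,\M^s_1)$, $s\in\omega$, with a computable sequence of codes.

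Given a structure $\G$, we define a structure $\G^*$. Its domain is the disjoint union of $G$, called the \emph{base}, and of \emph{blocks} $B(s,x,y)$ for $s\in\omega$ and $x,y\in G$, where
\[
B(s,x,y)\ \text{is a copy of}\ \M^s_i\quad\text{for}\quad i=R^{\G}_s(x,y).
\]
The relation $R_{3k}$ of $\G^*$ is the union of the relations $R_k$ of the blocks. For every $z\in B(s,x,y)$ we declare $R_{3s+1}(z,x)$ and $R_{3s+2}(z,y)$. No other relations hold. Clearly $\G\cong\HH$ implies $\G^*\cong\HH^*$.

The base and the block $B(s,x,y)$ are defined in $\G^*$ by
\begin{equation}\label{eq:def}
\{x:\exists z\,R_1(z,x)\}\qquad\text{and}\qquad\{z: R_{3s+1}(z,x)\wedge R_{3s+2}(z,y)\},
\end{equation}
so they make sense in every copy $\A$ of $\G^*$. Let $\A^\circ$ be the structure on the base of $\A$ in which $R_s(x,y)$ holds if and only if $B(s,x,y)\cong\M^s_1$. Then $\A^\circ\cong\G$.

\begin{lemma}\label{lem:star}
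The following hold, with (b) and (c) uniform in all indices involved.
\begin{enumerate}
\item[(a)] Every embedding $f\colon\G^*\hookrightarrow\HH^*$ restricts to an embedding $\G\hookrightarrow\HH$. If this restriction is onto, then so is $f$.
\item[(b)] If $\G$ has a computable domain and $R^{\G}_s$ is $Y_s$-computable uniformly in $s$, then $\G^*$ has a computable presentation with base $G$.
\item[(c)] If $\A$ and $\B$ are computable copies of $\G^*$, then $\A^\circ$ and $\B^\circ$ are $Y$-computable, and every isomorphism $g\colon\A^\circ\to\B^\circ$ extends to a $(g\oplus Y)$-computable isomorphism $\A\to\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:def}, $f$ maps the base into the base and embeds $B(s,x,y)$ into $B(s,f(x),f(y))$. By (P1), it maps the first block onto the second, and $R_s^{\G}(x,y)=R_s^{\HH}(f(x),f(y))$. Both statements follow.

(b) From $s,x,y$ compute an index $e$ with $\Phi_e^{Y_s}(0)=R^{\G}_s(x,y)$, and apply (P2) to obtain the block $B(s,x,y)$. Then form the effective disjoint union of $G$ and these blocks, identifying $G$ with its copy in the union.

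(c) In a computable copy, both the base and the union of the blocks are c.e.\ by~\eqref{eq:def}, hence computable. The blocks are uniformly computable, and we can find the block of any element outside the base. By (P3), $Y$ determines the isomorphism type of each block, so it computes $\A^\circ$ and $\B^\circ$. The block $B(s,x,y)$ of $\A$ is isomorphic to the block $B(s,g(x),g(y))$ of $\B$, and we extend $g$ by the isomorphisms that (P3) provides.
\end{proof}

We now come to the parity argument. For $i\in\{0,1\}$, let $\F_i$ be the structure whose elements are the finite sets $F\subseteq\omega$ with $|F|\equiv i\pmod 2$, and whose relations are the unary predicates
\[
R_s(F)\iff s\in F.
\]

\begin{lemma}\label{lem:parity}
Suppose that the string $Y\res s$ can be computed from $Y_s$, uniformly in $s$. Then $(\F_0^*,\F_1^*)$ is a $Y'$-pair. A code for it can be computed from indices for the given sequence of codes and for the reductions between $Y$ and the $Y_s$.
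\end{lemma}

\begin{proof}
(P1) An embedding $\F_i\hookrightarrow\F_j$ preserves each $R_s$ and its negation, so it sends every set to itself. Hence $i=j$ and the embedding is onto. Now apply Lemma~\ref{lem:star}(a).

(P2) Let $\Phi_e^{Y'}(0)=i$. We approximate $i$ as in the limit lemma. The sets
\[
K_s=\{n<s:\Phi_n^{Y\res s}(n)\text{ halts within $s$ steps}\}
\]
converge pointwise to $Y'$. Put $i_0=0$. Put $i_{s+1}=1$ if $\Phi_e^{K_s}(0)$ outputs $1$ within $s$ steps, and $i_{s+1}=0$ otherwise. Then $\lim_s i_s=i$, so
\[
T=\{s:i_s\neq i_{s+1}\}
\]
is finite and $|T|\equiv i\pmod 2$. Whether $s\in T$ can be decided from $Y\res s$, and hence from $Y_s$, uniformly in $e$ and $s$.

Let $\G$ be the structure whose elements are the finite sets of even size, with
\[
R_s^{\G}(F)\iff s\in F\mathbin{\triangle}T.
\]
The map $F\mapsto F\mathbin{\triangle}T$ is an isomorphism from $\G$ onto $\F_i$. By Lemma~\ref{lem:star}(b), we obtain from $e$ an index of a computable copy of $\G^*\cong\F_i^*$.

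(P3) Let $\A$ be a computable copy of $\F_i^*$. By Lemma~\ref{lem:star}(c), $\A^\circ$ is a $Y$-computable copy of $\F_i$. Given $x$ in $\A^\circ$, the oracle $Y'$ finds a $k$ such that $R_s(x)$ fails for all $s\geq k$, and thus finds the finite set $F_x=\{s:R_s(x)\}$. The parity of any $|F_x|$ is $i$. If $\B$ is another computable copy, then matching elements with the same set $F_x$ is a $Y'$-computable isomorphism $\A^\circ\to\B^\circ$. It extends to a $Y'$-computable isomorphism $\A\to\B$ by Lemma~\ref{lem:star}(c).

These algorithms use the given codes and reductions only as subroutines, which proves the last statement.
\end{proof}

To iterate the lemma, fix a notation for a computable ordinal $\alpha$ and identify the ordinals $\beta\leq\alpha$ with the corresponding notations. A limit $\beta$ comes with a computable fundamental sequence $(\beta_t)_{t\in\omega}$, and $\emptyset^{(\beta)}=\{\langle t,n\rangle:n\in\emptyset^{(\beta_t)}\}$. Recall that $\emptyset^{(\gamma)}\leq_T\emptyset^{(\beta)}$ uniformly in $\gamma\leq\beta$ (see~\cite{AK00}). Put
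\[
\beta[s]=\begin{cases}\beta_s+1&\text{if $\beta$ is a limit ordinal},\\ \beta&\text{if $\beta$ is $0$ or a successor}.\end{cases}
\]
Then $\beta[s]\leq\beta$ is not a limit, and $\emptyset^{(\beta[s])}$ computes $\emptyset^{(\beta)}\res s$ uniformly in $\beta$ and $s$. In the limit case, this is because $\langle t,n\rangle<s$ implies $t<s$.

\begin{proposition}\label{prop:pairs}
For every non-limit $\beta\leq\alpha$ there is an $\emptyset^{(\beta)}$-pair, with a code computable from $\beta$.
\end{proposition}

\begin{proof}
For $\beta=0$, take two one-element structures, one in which all relations fail and one in which all relations hold. For $\beta=\gamma+1$, apply Lemma~\ref{lem:parity} to $Y=\emptyset^{(\gamma)}$, $Y_s=\emptyset^{(\gamma[s])}$, and the pairs already defined for the ordinals $\gamma[s]<\beta$. The new code is computed from $\beta$ and an index for the function giving the earlier codes. So the codes form a computable function of $\beta$, by effective transfinite recursion.
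\end{proof}

From now on, $Y=\emptyset^{(\alpha)}$ and $Y_s=\emptyset^{(\alpha[s])}$, and $\G^*$ is formed with the pairs from Proposition~\ref{prop:pairs}.

\begin{cor}\label{cor:transfer}
Let $\G\cong\HH$ have computable domains, with $R_s^{\G}$ and $R_s^{\HH}$ computable from $Y_s$ uniformly in $s$. Suppose that every self-embedding of $\G$ is onto. Then there is a computable b.e.\ trivial structure $\mathcal S$ with the following properties.
\begin{enumerate}
\item Every degree in $\catspb(\mathcal S)$ computes an embedding $\G\hookrightarrow\HH$.
\item If $\mathbf x\geq\mathbf 0^{(\alpha)}$ computes an isomorphism from $\G$ onto each $Y$-computable copy of $\G$, then $\mathbf x\in\catspb(\mathcal S)$.
\end{enumerate}
\end{cor}

\begin{proof}
Present $\mathcal S=\G^*$ and $\HH^*$ computably, as in Lemma~\ref{lem:star}(b). By Lemma~\ref{lem:star}(a), every self-embedding of $\mathcal S$ is onto. So if $\mathcal S\hookrightarrow\A\hookrightarrow\mathcal S$, the second embedding is onto, and $\A\cong\mathcal S$. Thus $\mathcal S$ is b.e.\ trivial.

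As $\HH^*\cong\mathcal S$, every degree in $\catspb(\mathcal S)$ computes an embedding $\G^*\hookrightarrow\HH^*$. Restricting it to the base gives (1). For (2), let $\A\approx\mathcal S$ be computable, so that $\A\cong\mathcal S$. By Lemma~\ref{lem:star}(c), $\mathbf x$ computes an isomorphism $\G\to\A^\circ$, and hence an isomorphism $\mathcal S\to\A$ and its inverse.
\end{proof}

It remains to choose $\G$ and $\HH$. In each application, their domain is partitioned into finite sets named by unary predicates $Q_n$, so all self-embeddings are automatically onto.

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
Here $Y_s=Y$ for all $s$. We begin by choosing a convenient representative of $\mathbf d$. The set $W$ below is a form of Lachlan's c.e.\ set associated with a d.c.e.\ set.

\begin{claim}
There are $Y$-c.e.\ sets $V\subseteq U$ such that $U\setminus V\in\mathbf d$ and every set $Z$ with $U\setminus V\subseteq Z\subseteq U$ computes $\mathbf d$.
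\end{claim}

\begin{proof}
Take $D=U_0\setminus V_0\in\mathbf d$, where $V_0\subseteq U_0$ are $Y$-c.e., and let $(U_{0,t})_{t\in\omega}$ be a $Y$-computable enumeration of $U_0$. The set
\[
W=\{\langle m,t\rangle:m\in U_{0,t}\cap V_0\}=\{\langle m,t\rangle:m\in U_{0,t}\setminus D\}
\]
is $Y$-c.e.\ and $\mathbf d$-computable. Put $U=U_0\oplus W\oplus Y$ and $V=V_0\oplus\emptyset\oplus\emptyset$, so that $U\setminus V=D\oplus W\oplus Y\in\mathbf d$. Any $Z$ as in the claim has the form $Z_0\oplus W\oplus Y$ with $D\subseteq Z_0\subseteq U_0$. If $m\notin Z_0$, then $m\notin D$. If $m\in Z_0$, use $Y$ to find $t$ with $m\in U_{0,t}$; then $m\in D$ if and only if $\langle m,t\rangle\notin W$. Hence $D\leq_T Z$.
\end{proof}

We define two graphs $\G$ and $\HH$, with additional unary predicates $Q_n$, on the vertices
\[
a_n\ \ (n\in\omega),\qquad b_n,c_n\ \ (n\in U),\qquad d_n\ \ (n\in V).
\]
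In both, $Q_n$ is the set of vertices with subscript $n$. The edges of $\G$ are $\{a_n,d_n\}$ and $\{b_n,c_n\}$, and the edges of $\HH$ are $\{a_n,b_n\}$ and $\{c_n,d_n\}$, whenever both endpoints exist. In either graph, $Q_n$ is
\begin{itemize}
\item a single vertex if $n\notin U$;
\item an edge and an isolated vertex if $n\in U\setminus V$;
\item two disjoint edges if $n\in V$.
\end{itemize}
Thus $\G\cong\HH$. Identify $a_n$ with $2n$, and assign the odd numbers to the infinitely many remaining vertices in the order in which $Y$ enumerates them. Then $\G$ and $\HH$ are $Y$-computable structures with domain $\omega$. Let $\mathcal S$ be given by Corollary~\ref{cor:transfer}.

Let $f\colon\G\hookrightarrow\HH$, and consider the $f$-computable set $Z=\{n:f(a_n)\neq a_n\}$. If $n\notin U$, then $f(a_n)=a_n$. If $n\in U\setminus V$, then $f$ sends the isolated vertex of $Q_n^{\G}$ to that of $Q_n^{\HH}$, that is, $f(a_n)=c_n$. So $U\setminus V\subseteq Z\subseteq U$, and $f$ computes $\mathbf d$. By Corollary~\ref{cor:transfer}(1), every degree in $\catspb(\mathcal S)$ is above $\mathbf d$.

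Given a $Y$-computable copy of $\G$, we use $\mathbf d$ to compute an isomorphism onto it, separately on each $Q_n$. If $n\in U\setminus V$, find the three vertices of $Q_n$ on both sides and match them by an isomorphism. If $n\notin U\setminus V$, send $a_n$ to the first vertex of $Q_n$ in the copy. Should another vertex of $Q_n^{\G}$ appear, we know that $n\in V$. We then find all four vertices on both sides and extend the map to an isomorphism, which is possible because a graph consisting of two disjoint edges is vertex-transitive. By Corollary~\ref{cor:transfer}(2), $\mathbf d\in\catspb(\mathcal S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\G$ and $\HH$ have domain $\omega\times\{0,1\}$ and the unary predicates
\[
R_{2n}=Q_n=\{n\}\times\{0,1\},\qquad R_{2n+1}^{\G}=\{(n,0)\},\qquad R_{2n+1}^{\HH}=\{(n,Y(n))\}.
\]
Then $\G\cong\HH$. In both structures $R_s$ is uniformly computable from $Y\res s$, hence from $Y_s$, so Corollary~\ref{cor:transfer} applies. An embedding $\G\hookrightarrow\HH$ sends $(n,0)$ to $(n,Y(n))$, so it computes $Y$. In any $Y$-computable copy of $\G$, the oracle $Y$ finds the two elements of $Q_n$ and sees which of them satisfies $R_{2n+1}$, so it computes an isomorphism from $\G$ onto the copy. Hence the resulting structure has degree of b.e.\ categoricity $\mathbf 0^{(\alpha)}$.
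\end{proof}

\subsection{Spectra with no least degree}

A degree is \emph{PA over $Y$} if it computes a member of every nonempty $\Pi^0_1(Y)$ subset of $2^\omega$. In particular, such a degree computes $Y$. We use two classical facts; see~\cite[Theorems~6.5 and~6.6]{Sim77}. First, there is no minimal PA degree over $Y$. Second, a degree is PA over $Y$ if and only if it computes some $h\in2^\omega$ with $h(n)=\Phi_n^Y(n)$ whenever $\Phi_n^Y(n){\downarrow}\in\{0,1\}$.

The next result was proved for non-limit $\alpha$ in~\cite{BFRS21}. Our argument needs no restriction on $\alpha$. It uses one predicate for each possible halting time, as in~\cite{CDHM20}.

\begin{theorem}\label{thm:PA}
For every computable ordinal $\alpha$, the PA degrees over $\mathbf 0^{(\alpha)}$ form the b.e.\ categoricity spectrum of a computable b.e.\ trivial structure. In particular, this structure has no degree of b.e.\ categoricity.
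\end{theorem}

\begin{proof}
Let $\G$ and $\HH$ again have domain $\omega\times\{0,1\}$, with $R_{2n}=Q_n=\{n\}\times\{0,1\}$. If $\Phi_n^Y(n)$ halts in exactly $t$ steps with output $i\in\{0,1\}$, let $R_{2\langle n,t\rangle+1}$ be $\{(n,0)\}$ in $\G$ and $\{(n,i)\}$ in $\HH$. Otherwise let it be empty in both. Then $\G\cong\HH$. With the usual convention that a computation of $t$ steps reads only $Y\res t$, the predicate $R_s$ is uniformly computable from $Y\res s$ in both structures. Let $\mathcal S$ be given by Corollary~\ref{cor:transfer}.

If $f\colon\G\hookrightarrow\HH$, then $f(n,0)=(n,h(n))$ for a function $h$ as in the second fact above. So every degree in $\catspb(\mathcal S)$ is PA over $Y$.

Conversely, in a $Y$-computable copy of $\G$, the oracle $Y$ finds the two elements $u_{n,0},u_{n,1}$ of each $Q_n$. The functions $h\in2^\omega$ for which the map
\[
(n,0)\mapsto u_{n,h(n)},\qquad (n,1)\mapsto u_{n,1-h(n)}
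\]
is an isomorphism form a nonempty $\Pi^0_1(Y)$ class. So every PA degree over $Y$ computes an isomorphism from $\G$ onto the copy, and therefore belongs to $\catspb(\mathcal S)$.
\end{proof}

\end{document}
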